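\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{scheme}{Scheme}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\rs}{\mathrm{RS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rot}[1]{\langle #1\rangle}

\title{Tight Bandwidth Bounds for Evaluating Weighted Sums\\ of Reed-Solomon-Coded Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
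In distributed storage and coded computation, a user often needs one weighted sum of $\ell$ symbols of a Reed-Solomon codeword, and wants to download little from $d$ other nodes. Let the code have dimension $k$ over a degree-$t$ extension $\FF$ of a field $\BB$ of size $q$. Kiah, Kim, Kruglik, Ling and Wang showed that $t-s$ sub-symbols per node suffice when $d-k\ge \ell q^s-\ell$.

We give schemes in which the factor $\ell$ disappears. For fixed $q$ and $\eta>0$ and large $t$, one sub-symbol per node suffices when $d-k\ge(1+\eta)q^{t-1}$, for every set of at most $|\FF|^{c/\log t}$ symbols, where $c=c(q,\eta)>0$. This threshold is asymptotically optimal for linear schemes. For every $\ell$, and indeed for every linear function of the data, $O(|\FF|/(d-k))$ sub-symbols per node suffice.

We also prove a lower bound that holds for nonlinear schemes. As a result, for a full-length code of length $n$ and rate $1-\epsilon\ge 2/3$ in fixed characteristic, the worst linear function costs $\Theta(n\min\{1/\epsilon,\log n\})$ bits. This answers a question of Shutty and Wootters.
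\end{abstract}

\section{Introduction}

A Reed-Solomon code stores a polynomial $f$ of degree less than $k$ by giving one value $f(\alpha)$ to each node. Any $k$ nodes determine $f$, but reading $k$ whole symbols is expensive when only one symbol of output is wanted. Guruswami and Wootters~\cite{GW} discovered that a lost symbol can be rebuilt far more cheaply by asking many nodes for one trace each.

Kiah, Kim, Kruglik, Ling and Wang~\cite{KKKLW} extended this idea to a weighted sum $\sum_{i=1}^\ell\kappa_if(\beta_i)$ of $\ell$ unavailable symbols. The amount downloaded is called the \emph{evaluation bandwidth}. Their upper bound grows with $\ell$, whereas their lower bound does not, and they asked for the gap to be closed. Shutty and Wootters~\cite{SW} treated arbitrary linear functions of $f$, and asked for the correct dependence of the bandwidth on the rate. In this paper we improve both the schemes and the lower bounds, so that they meet for small $\ell$ and for large $\ell$.

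\subsection{Motivating Example and Some Comparisons}

In the secure matrix multiplication example of~\cite{KKKLW}, each entry of the product is a sum of $\ell=4$ symbols of a code of dimension $k=79$ over $\GF(2^8)$. Direct decoding costs $632$ bits. With all other nodes available, the best scheme in~\cite{KKKLW} costs $535$ bits, and our Scheme~\ref{sch:subspace} costs $406$. For $\ell=2$, the best value reported there is $409$ bits, and our Scheme~\ref{sch:trace} costs $246$.

The difference grows with the field. Take a full-length code of rate $0.49$ over $\GF(2^t)$. The scheme of~\cite{KKKLW} downloads about $1+\log_2\ell$ bits per node. Scheme~\ref{sch:trace} downloads one bit per node for all $\ell$ up to $2^{ct/\log t}$, and it recovers each of the $\ell$ symbols separately.

\subsection{Our Contributions}

Write $q=|\BB|$, $Q=|\FF|=q^t$ and $r=d-k$.

\begin{enumerate}[(A)]
\item \textbf{Schemes for a moderate number of symbols.} The trace scheme of~\cite{KKKLW} needs $r\ge\ell q^{t-1}-\ell$. Scheme~\ref{sch:trace} needs only $r\ge(1+o(1))q^{t-1}$ when $\log\ell=o(t/\log t)$. Scheme~\ref{sch:subspace} treats every $s$: it needs $r\ge q^s-\ell$ and downloads $t-s+1$ sub-symbols per node, for $\ell\le 1+t/(t-s+1)$.

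\item \textbf{A scheme for any number of symbols.} Scheme~\ref{sch:general} evaluates any linear function with at most $60Q/r$ sub-symbols per node, over any extension $\FF/\BB$.

\item \textbf{A matching lower bound.} If $r\le\ell/2$, then almost all weighted sums require $\Omega(k\min\{\ell/r,\log Q\})$ bits, even with nonlinear downloads.
\end{enumerate}
We do not determine the optimal bandwidth for every intermediate $\ell$; see Section~\ref{sec:conclusion}.

\section{Preliminaries}

Throughout, $t\ge2$. Elements of $\FF$ are \emph{symbols} and elements of $\BB$ are \emph{sub-symbols}. The available nodes are indexed by a set $\A\subseteq\FF$ of size $d>k$, and node $\alpha$ holds $f(\alpha)$, where $\deg f<k$. The vectors $(f(\alpha))_{\alpha\in\A}$ form the code $\C=\rs(\A,k)$.

A \emph{linear function} is an $\FF$-linear map $f\mapsto S(f)\in\FF$. A \emph{weighted sum} is a function $S(f)=\sum_{i=1}^\ell\kappa_if(\beta_i)$, where $\B=\{\beta_1,\dots,\beta_\ell\}\subseteq\FF\setminus\A$, $\ell\le k$, and all $\kappa_i\neq0$.

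For $\Omega\subseteq\FF$ and $\omega\in\Omega$, put $\lambda_\omega=\prod_{\omega'\in\Omega\setminus\{\omega\}}(\omega-\omega')^{-1}$. We use the standard parity checks
\begin{equation}\label{eq:pc}
\sum_{\omega\in\Omega}\lambda_\omega\, p(\omega)f(\omega)=0\qquad\text{whenever }\deg p<|\Omega|-k .
\end{equation}

\subsection{Trace Recovery Framework}

\begin{definition}
An \emph{evaluation scheme} for $S$ consists of maps $\chi_\alpha:\FF\to\Sigma_\alpha$, $\alpha\in\A$, such that the values $\chi_\alpha(f(\alpha))$ determine $S(f)$ for every $f$. Its \emph{bandwidth} is $\sum_\alpha\log_2|\Sigma_\alpha|$ bits. The scheme is \emph{linear} if $\Sigma_\alpha=\BB^{b_\alpha}$ and the maps $\chi_\alpha$ and the decoder are $\BB$-linear. Its bandwidth is then $\sum_\alpha b_\alpha$ sub-symbols.
\end{definition}

A vector $y\in\FF^\A$ \emph{represents} $S$ if $S(f)=\sum_\alpha y_\alpha f(\alpha)$ for all $f$. The representations of $S$ form a coset of the dual code $\C^\perp$. This coset has $Q^r$ elements, and each is determined by any $r$ of its coordinates.

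Let $\tr(x)=\sum_{i=0}^{t-1}x^{q^i}$. Every $\BB$-linear map $\FF\to\BB$ has the form $x\mapsto\tr(vx)$, and the traces $\tr(ux)$, $u\in\FF$, determine $x$. The next criterion is that of~\cite{GW,SW,KKKLW}.

\begin{lemma}\label{lem:crit}
There is a linear scheme for $S$ in which node $\alpha$ sends at most $b_\alpha$ sub-symbols if and only if there are $\BB$-subspaces $V_\alpha\subseteq\FF$ with $\dim V_\alpha\le b_\alpha$ such that $uS$ has a representation in $\prod_\alpha V_\alpha$ for every $u\in\FF$.
\end{lemma}

\begin{proof}
Given the subspaces, node $\alpha$ sends $\tr(vf(\alpha))$ for $v$ in a basis of $V_\alpha$. These values give $\tr(uS(f))$ for all $u$.

Conversely, write the coordinates of $\chi_\alpha$ as $x\mapsto\tr(vx)$, and let these elements $v$ span $V_\alpha$. For each $u$ there is $y\in\prod V_\alpha$ with $\tr(uS(f))=\sum_\alpha\tr(y_\alpha f(\alpha))$ for all $f$. Applying this to all scalar multiples of $f$ shows that $y$ represents $uS$.
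\end{proof}

\subsection{Related Work}

\begin{itemize}
\item \textbf{Weighted sums.} Our starting point is the following result. Part (ii) is a slightly weakened form of the bound in that paper.

\begin{theorem}[{\cite[Theorems 4 and 5]{KKKLW}}]\label{thm:old}
Let $S$ be a weighted sum of $\ell$ symbols.
\begin{enumerate}[(i)]
\item If $s<t$ and $d\ge k+\ell q^s-\ell$, then $S$ has a linear scheme with bandwidth $d(t-s)$ sub-symbols.
\item Every linear scheme for $S$ has bandwidth at least $d\log_q\frac{d}{r+\ell}$ sub-symbols.
\end{enumerate}
\end{theorem}

\item \textbf{Repair of erasures.} The case $\ell=1$ is due to~\cite{GW,DM}. Mardia, Bartan and Wootters~\cite{MBW} repair $\ell$ erasures with $d(t-s)$ sub-symbols when $r\ge(2\ell-1)(q^s-1)$. Berman et al.~\cite{BBDST} repair one erasure of a code evaluated on a subspace, using linearized polynomials that map this subspace into a small one. Scheme~\ref{sch:subspace} adapts their idea.

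\item \textbf{Function evaluation.} Consider a full-length code of length $n$ and rate $1-\epsilon$ with fewer than $\gamma n$ failed nodes. Shutty and Wootters~\cite[Theorem 1]{SW} evaluate any linear function with $O(n\log q/(\epsilon-\gamma))$ bits, provided that $q\ge q_0=\Theta(1/(\epsilon-\gamma))$. So their scheme needs a suitable subfield, and its cost includes a factor $\log(1/(\epsilon-\gamma))$, which their abstract suppresses. Their lower bound has order $n\log(1/\epsilon)$, and they leave the dependence on $\epsilon$ and $\gamma$ open. Scheme~\ref{sch:general} starts from their idea of cutting the target into windows of monomials. Lower bounds for quadratic functions appear in~\cite{BW}.
\end{itemize}

\subsection{Results Overview}

Our first theorem imposes no condition on $\A$ or the coefficients. Part (i) imposes none on the position of $\B$ either.

\begin{theorem}\label{thm:few}
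Let $S$ be a weighted sum of $\ell$ symbols.
\begin{enumerate}[(i)]
\item Let $g,D$ be positive integers, and put $N=\lfloor t/g\rfloor$ and $\Delta=Dq^{t-1}/(1-q^{-g})$. Assume one of the following:
\begin{enumerate}[(a)]
\item $2\ell-1\le DN$;
\item $\ell\ge2$ and $4HJ+1\le N$, where $J=\lceil\log_{q^g}\ell\rceil$, $\nu=\lceil(q^g-1)/D\rceil$ and $H=\lfloor\nu\ln\log_2\ell\rfloor+1$.
\end{enumerate}
If $d\ge k+\Delta-2\ell$, then Scheme~\ref{sch:trace} recovers all of $f(\beta_1),\dots,f(\beta_\ell)$, and hence $S(f)$, with bandwidth $d$ sub-symbols.

\item Let $1\le s<t$, and let $\B$ lie in a translate of a $\BB$-subspace of dimension $j$, where $1\le j\le t/(t-s+1)$. This always holds if $2\le\ell\le1+t/(t-s+1)$. If $d\ge k+q^s-\ell$, then Scheme~\ref{sch:subspace} evaluates $S$ with bandwidth at most $d(t-s+1)$ sub-symbols.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:few}
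Fix $q$ and $\eta>0$, and choose $g$ with $q^g-1\ge1/\eta$. For all large $t$, if
\[
\ell\le Q^{1/(5q^g\ln t)}\qquad\text{and}\qquad d\ge k+(1+\eta)q^{t-1},
\]
then any $\ell$ symbols can be recovered by downloading one sub-symbol from each of any $d$ other nodes.
\end{corollary}

\begin{proof}
Take $D=1$, so that $\Delta\le(1+\eta)q^{t-1}$. For $\ell=1$ use (a). Otherwise $gJ\le t/(5q^g\ln t)+g$, and $H\le q^g\ln t+1$ for large $t$. Hence $g(4HJ+1)\le(4/5+o(1))t$, and (b) holds.
\end{proof}

\begin{remark}
Let $\ell+d=Q$, fix $q$, and let $\log\ell=o(t/\log t)$. By Theorem~\ref{thm:old}(ii), a linear scheme with bandwidth $d$ forces $r\ge d/q-\ell$. So the least $r$ that allows such a scheme is $(1+o(1))q^{t-1}$, both for weighted sums and for repair of $\ell$ erasures. In comparison, Theorem~\ref{thm:old}(i) cannot give bandwidth $d$ at any rate once $\ell\ge q$.

If $t-s$ is fixed and divides $t$, we may take the subfield of size $q^{t-s}$ as the base field. The optimal threshold for bandwidth $d(t-s)$ is then $(1+o(1))q^s$.
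\end{remark}

The next theorem has no restriction on $\ell$, and it allows $\A=\FF$.

\begin{theorem}\label{thm:general}
Every linear function has a linear scheme in which each node sends at most $60Q/r$ sub-symbols.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m$ be a positive integer with $mr\le k/2$. Then some linear function has property (i), and some linear function has property (ii):
\begin{enumerate}[(i)]
\item if $m\le t$, every linear scheme for it has bandwidth at least $mk/4$ sub-symbols;
\item if $m\le\log_3Q$, every scheme for it, linear or not, has bandwidth at least $mk/15$ bits.
\end{enumerate}
Moreover, for any $\B$ with $\ell\ge mr$, each property holds for all but a $3/Q$ fraction of the weighted sums on $\B$.
\end{theorem}

Take $m$ as large as these conditions allow. For the upper bound, use Theorem~\ref{thm:general} or download whole symbols, with $\BB$ the prime field when counting bits. We obtain the following.

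\begin{corollary}\label{cor:tight}
Let $2Q/3\le k<d\le Q$. The optimal bandwidth of the worst linear function is
\[
\Theta\big(Q\min\{Q/r,\ t\}\big)\ \text{ sub-symbols}
\]
among linear schemes, with absolute constants. In fixed characteristic it is
\[
\Theta\big(Q\min\{Q/r,\ \log Q\}\big)\ \text{ bits}
\]
among all schemes. The same orders hold for almost all weighted sums whenever $\ell=\Omega(Q)$ and $r\le\ell/2$, without the assumption $k\ge2Q/3$.
\end{corollary}

\begin{remark}
In the notation of~\cite{SW}, take $n=Q$ and $r=(\epsilon-\gamma)n$. The answer to their question is $\Theta(n\min\{1/(\epsilon-\gamma),\log n\})$ bits. For $\ell=\Omega(Q)$, Theorem~\ref{thm:old}(ii) gives only a constant per node, so Theorem~\ref{thm:lower} improves it by an unbounded factor as $r/Q\to0$.
\end{remark}

\section{Low-Bandwidth Evaluation Schemes}

\subsection{A scheme based on multivariate trace polynomials}

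The parity checks in~\cite{KKKLW} use $\tr(u\Pi(x))$, where $\Pi(x)=\prod_{\beta\in\B}(x-\beta)$. This polynomial has degree $\ell q^{t-1}$. We replace $\Pi$ inside the trace by a polynomial of low degree in each of many Frobenius powers of $x$. After reduction modulo $x^Q-x$, only one of these powers at a time contributes much to the degree.

We use the notation of Theorem~\ref{thm:few}(i), and \eqref{eq:pc} with $\Omega=\A\cup\B$. For $x\in\FF$, let $\hat x=(x^{q^{gj}})_{0\le j<N}$.

\begin{definition}
A \emph{selector} for $\beta\in\B$ is a polynomial $z\in\FF[X_0,\dots,X_{N-1}]$, of degree at most $D$ in each variable, with the following properties. It vanishes at $\hat\omega$ for all $\omega\in\B$. Its gradient is $(1,0,\dots,0)$ at $\hat\beta$, and is zero at $\hat\omega$ for all $\omega\in\B\setminus\{\beta\}$.
\end{definition}

The next lemma is proved in Appendix~\ref{app:interp}.

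\begin{lemma}\label{lem:interp}
Let $\ell\ge2$, and let $I$ be a set of $2HJ$ consecutive indices. Every function $\B\to\FF$ has the form $\omega\mapsto z(\hat\omega)$, where $z$ involves only the variables $X_j$ with $j\in I$ and has degree at most $D$ in each.
\end{lemma}

\begin{lemma}\label{lem:selector}
Under either (a) or (b), every $\beta\in\B$ has a selector.
\end{lemma}

\begin{proof}
It suffices to find $z=(X_0-\beta)z'z''$ with the required degrees, where $z'$ and $z''$ both equal $1$ at $\hat\beta$ and vanish at the other points $\hat\omega$. The product rule then gives the gradients.

Under (a), let each of $z'$ and $z''$ contain, for every $\omega\ne\beta$, one factor $(X_j-\hat\omega_j)/(\hat\beta_j-\hat\omega_j)$. Each factor may use any index $j$. There are $2\ell-1\le DN$ linear factors in $z$, so we can use each variable at most $D$ times.

Under (b), apply Lemma~\ref{lem:interp} to $\{1,\dots,2HJ\}$ for $z'$ and to $\{2HJ+1,\dots,4HJ\}$ for $z''$.
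\end{proof}

\begin{scheme}\label{sch:trace}\leavevmode
\begin{itemize}
\item \emph{Pre-computation.} Find a selector $z_\beta$ for each $\beta\in\B$. This is a system of linear equations.
\item \emph{Download.} Node $\alpha$ sends $\tau_\alpha=\tr\big(\lambda_\alpha f(\alpha)/\Pi(\alpha)\big)$.
\item \emph{Evaluation.} Compute $f(\beta)=-\Pi'(\beta)\lambda_\beta^{-1}\sum_{\alpha\in\A}z_\beta(\hat\alpha)\tau_\alpha$ for each $\beta\in\B$.
\end{itemize}
\end{scheme}

\begin{proof}[Proof of Theorem~\ref{thm:few}(i)]
Fix $\beta$ and put $z=z_\beta$. For $0\le i<t$, obtain $P_i(x)$ from $z$ by raising each coefficient to the power $q^i$ and substituting $X_j=x^{q^{(i+gj)\bmod t}}$. Then $P_i(\omega)=z(\hat\omega)^{q^i}$ for all $\omega\in\FF$.

Since $gN\le t$, the residues $(i+gj)\bmod t$ for $0\le j<N$ differ pairwise by at least $g$. Hence
\[
\deg P_i<D\,(q^{t-1}+q^{t-1-g}+q^{t-1-2g}+\cdots)=\Delta .
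\]
The derivative of $x^{q^n}$ is zero for $n\ge1$. So $P_i'(\omega)=(\partial_jz(\hat\omega))^{q^i}$ if $i+gj\equiv0\pmod t$ for some $0\le j<N$, and $P_i'=0$ if there is no such $j$. The index $j=0$ occurs exactly when $i=0$. Thus, for $\omega\in\B$, we have $P_i'(\omega)=1$ if $i=0$ and $\omega=\beta$, and $P_i'(\omega)=0$ otherwise.

For $u\in\FF$, let $T_u=\sum_iu^{q^i}P_i$. Then $T_u(\omega)=\tr(uz(\hat\omega))$ on $\FF$, so $\Pi$ divides $T_u$. The quotient $p_u=T_u/\Pi$ has degree less than $\Delta-\ell\le\ell+d-k$. On $\B$ it equals $T_u'/\Pi'$, which is $u/\Pi'(\beta)$ at $\beta$ and zero elsewhere. Apply \eqref{eq:pc} to $p_u$ and take traces:
\[
\tr\Big(u\,\frac{\lambda_\beta f(\beta)}{\Pi'(\beta)}\Big)
=-\sum_{\alpha\in\A}\tr(uz(\hat\alpha))\,\tau_\alpha
=-\tr\Big(u\sum_{\alpha\in\A}z(\hat\alpha)\tau_\alpha\Big).
\]
This holds for every $u$, which proves the evaluation formula.
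\end{proof}

\begin{example}
Let $q=2$, $t=8$, $g=2$, $D=1$ and $\B=\{0,1\}$. A selector for $0$ is $X_0(X_1+1)(X_2+1)$, which gives $x^{21}+x^{17}+x^5+x$. Every cyclic shift of these exponents, written with eight bits, is at most $168$. So $\deg p_u\le166$. The same holds for the symbol at $1$. Hence two erasures of the full-length code are repaired with one bit per node whenever $k\le89$.
\end{example}

\subsection{A scheme based on subspace polynomials}

Put $b=t-s+1$, and let $\B\subseteq\beta_1+Y$ with $\dim_\BB Y=j$ and $bj\le t$. The set $Y^q=\{y^q:y\in Y\}$ is also a subspace of dimension $j$.

There are $v_1,\dots,v_b\in\FF^*$ such that the sum $\sum_iv_iY^q$ is direct. Indeed, suppose $i<b$ of them have been chosen, with sum $M$. At most $1+(q^{ij}-1)(q^j-1)<q^{bj}\le Q$ elements $v$ satisfy $vy^q\in M$ for some nonzero $y\in Y$, and any other element can be chosen next.

Let $W=\{x:\tr(v_ix)=0\text{ for all }i\}$, which has dimension $s-1$. The polynomial $L_W(x)=\prod_{\omega\in W}(x-\omega)$ is $\BB$-linear~\cite[Theorem 3.52]{LN}. Its image has dimension $b$, and its derivative is a nonzero constant $c_W$.

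\begin{scheme}\label{sch:subspace}\leavevmode
\begin{itemize}
\item \emph{Pre-computation.} Let $\pi(x)=\prod_{\omega\in\beta_1+Y}(x-\omega)$. Find $w$ of degree less than $q^j$ that equals $\kappa_i\pi'(\beta_i)/(c_W\lambda_{\beta_i})$ at each $\beta_i$ and vanishes on the rest of $\beta_1+Y$.
\item \emph{Download.} Node $\alpha\notin\beta_1+Y$ sends $\tr(vf(\alpha))$ for $v$ in a basis of $V_\alpha=\frac{\lambda_\alpha w(\alpha)}{\pi(\alpha)}L_W(\FF)$. The other nodes send nothing, and for them $V_\alpha=\{0\}$.
\item \emph{Evaluation.} Decode as in Lemma~\ref{lem:crit}.
\end{itemize}
\end{scheme}

\begin{proof}[Proof of Theorem~\ref{thm:few}(ii)]
Fix $u\in\FF$. As $y$ runs over a basis of $Y$, the $bj$ elements $v_iy^q$ are independent over $\BB$. So there is $c_u\in\FF$ with $\tr(c_uv_iy^q)=-\tr(uv_iy)$ for all these $i$ and $y$. Hence $uy+c_uy^q\in W$ for every $y\in Y$.

The polynomial
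\[
T_u(x)=L_W\big(u(x-\beta_1)+c_u(x-\beta_1)^q\big)
\]
therefore vanishes on $\beta_1+Y$. It has degree at most $q^s$ and derivative $c_Wu$. So $p_u=wT_u/\pi$ is a polynomial of degree less than $q^s\le\ell+d-k$. It satisfies $\lambda_{\beta_i}p_u(\beta_i)=u\kappa_i$ and vanishes on the rest of $\beta_1+Y$. By \eqref{eq:pc}, the vector $(-\lambda_\alpha p_u(\alpha))_{\alpha\in\A}$ represents $uS$, and it lies in $\prod V_\alpha$.
\end{proof}

\subsection{A scheme for arbitrary linear functions}

Here we use \eqref{eq:pc} with $\Omega=\A$. Choose a polynomial $w$ of degree less than $d$ such that $(\lambda_\alpha w(\alpha))_\alpha$ represents $S$. We will write $w$ as a combination of few functions, in such a way that the same combination of their Frobenius conjugates always has low degree. The unwanted conjugates are cancelled recursively, and the total cost is a convergent series.

If $r<3$, downloading whole symbols proves Theorem~\ref{thm:general}. Otherwise let $s$ be maximal with $3q^s\le r$, and put $a=\lfloor r/(3q^s)\rfloor$ and $L=t-s$. Then
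\[
L\ge1,\qquad 1\le a\le q-1,\qquad 3aq^s\le r<6aq^s .
\]
If $s<L$, then $60Q/r>10q^{L-1}\ge2L>t$, and whole symbols again suffice. So assume $s\ge L$.

Write exponents in base $q$, with digit positions $0,\dots,t-1$. Let $e\rot i$ denote the cyclic shift of $e$ upwards by $i$ positions. Then $(x^e)^{q^i}=x^{e\rot i}$ as functions on $\FF$.

Let $\mathcal E$ be the set of integers $0<e<Q$ whose digits below position $s$ are zero and whose digit at position $s$ is a multiple of $a$. We can write
\begin{equation}\label{eq:windows}
w=v_0+\sum_{e\in\mathcal E}v_ex^e,\qquad\text{with }\deg v_0,\ \deg v_e<aq^s .
\end{equation}

The \emph{block} of $e\in\mathcal E$ is the interval of positions from its lowest to its highest nonzero digit. Let $h=h(e)\le L$ be its length, and put $s_h=s-L+h$, so that $h\le s_h\le s$. Let $I_e\subseteq\mathbb Z_t$ be the set of shifts that move the whole block into $[s_h,t-1]$. It consists of $2(L-h)+1$ consecutive residues and contains $0$.

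Fix a $\BB$-basis $\theta_1,\dots,\theta_t$ of $\FF$, and set
\[
\mathcal Z=\{\theta_jx^e:\ e\in\mathcal E,\ 1\le j\le|I_e|\}.
\]
Call a tuple $(y_i)_{i\in\mathbb Z_t}$ of functions $\FF\to\FF$ \emph{admissible} if there are functions $A_z$ such that $y_i=\sum_{z\in\mathcal Z}A_zz^{q^i}$ for all $i$. Admissible tuples can be added, and multiplied by any function. The degree of a function means the least degree of a polynomial that gives it.

\begin{lemma}\label{lem:size}
We have $|\mathcal Z|\le60Q/r$.
\end{lemma}

\begin{proof}
The set $\mathcal E\cup\{0\}$ has $\lceil q/a\rceil q^{L-1}\le2Q/(aq^s)<12Q/r$ elements. In a uniformly random element, the digits in positions $s,\dots,t-1$ are independent, and each is zero with probability at most $1/2$. So the run of zeros at each end of this range has expected length less than $1$. For $e\neq0$, the two runs have total length $L-h(e)$. Hence $\sum_{e\in\mathcal E}\big(2(L-h(e))+1\big)\le5\,|\mathcal E\cup\{0\}|$.
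\end{proof}

\begin{lemma}\label{lem:cancel}
Let $e\in\mathcal E$, $h=h(e)$ and $i\in I_e$. There is an admissible tuple $y^{e,i}$ such that $y^{e,i}_i-x^{e\rot i}$, and $y^{e,i}_n$ for every $n\ne i$, have degree at most
\[
E_h=\sum_{h'=1}^h(q^{s_{h'}}-1)<2q^s .
\]
\end{lemma}

\begin{proof}
We use induction on $h$. Since $I_e$ consists of consecutive residues, the Moore matrix $(\theta_j^{q^n})_{n\in I_e,\ j\le|I_e|}$ is invertible~\cite[Lemma 3.51]{LN}. So there are constants $c_j$ such that $\gamma_n=\sum_jc_j\theta_j^{q^n}$ is $1$ for $n=i$ and $0$ for the other $n\in I_e$. The tuple $(\gamma_nx^{e\rot n})_n$ is admissible. It remains to correct its entries with $n\notin I_e$.

For such an $n$, write $e=e'+e''$, where $e'$ keeps the digits that the shift by $n$ moves into $[s_h,t-1]$. Then $e''\rot n\le q^{s_h}-1$. If $e'=0$, the entry already has degree at most $E_h$.

Suppose $e'\neq0$, so that $e'\in\mathcal E$. The shifted block is an arc of $h\le s_h$ positions, so it cannot leave $[s_h,t-1]$, cross $[0,s_h-1]$ and return. The part of the block that lands in $[s_h,t-1]$ is therefore an interval. It is a proper part, because $n\notin I_e$. Hence $h(e')<h$. Since $s_{h(e')}\le s_h$, we also have $n\in I_{e'}$.

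Subtract the admissible tuple $\gamma_nx^{e''\rot n}\,y^{e',n}$. This cancels $\gamma_nx^{e\rot n}$ in entry $n$. All other terms that it introduces, in any entry, have degree at most $q^{s_h}-1+E_{h-1}=E_h$. Doing this for each such $n$ gives $y^{e,i}$.
\end{proof}

\begin{scheme}\label{sch:general}\leavevmode
\begin{itemize}
\item \emph{Pre-computation.} With $v_e$ as in \eqref{eq:windows}, form $y=\sum_{e\in\mathcal E}v_e\,y^{e,0}$, and let $A_z$ be its coefficient functions.
\item \emph{Download.} Node $\alpha$ sends $\tau_{\alpha,z}=\tr(\lambda_\alpha A_z(\alpha)f(\alpha))$ for each $z\in\mathcal Z$.
\item \emph{Evaluation.} Compute $S(f)=\sum_{\alpha\in\A}\sum_{z\in\mathcal Z}z(\alpha)\tau_{\alpha,z}$.
\end{itemize}
\end{scheme}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:windows} and Lemma~\ref{lem:cancel}, the functions $y_0-w$ and $y_i$ for $i\ne0$ have degree less than $aq^s+2q^s\le r$. So for each $u\in\FF$, the function
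\[
\sum_{i=0}^{t-1}u^{q^i}y_i=\sum_{z\in\mathcal Z}A_z\,\tr(uz)
\]
differs from $uw$ by a polynomial of degree less than $r$. By \eqref{eq:pc},
\[
uS(f)=\sum_{\alpha,z}\tr(uz(\alpha))\,\lambda_\alpha A_z(\alpha)f(\alpha).
\]
Taking traces gives $\tr(uS(f))=\tr\big(u\sum_{\alpha,z}z(\alpha)\tau_{\alpha,z}\big)$ for all $u$. So the scheme is correct, and Lemma~\ref{lem:size} bounds its bandwidth.
\end{proof}

\section{Lower Bound on Evaluation Bandwidth}

The proof compares schemes for two different functions. If too many functions had cheap schemes, two of them would use the same dual codewords, and then they could not both be cheap.

Put $\ell'=(m-1)r+1$, so that $\ell'\le mr\le k/2$. Call an $\ell'$-dimensional space $\mathcal S$ of linear functions \emph{spread} if every representation of a nonzero member has more than $k-\ell'$ nonzero coordinates. There are two examples.

\begin{itemize}
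\item The span of $f(\beta_1),\dots,f(\beta_{\ell'})$ is spread, since any $k$ evaluations are independent.
\item The span of the top $\ell'$ coefficients of $f$ is spread. To see this, let $n\ge k-\ell'$ be the lowest degree whose coefficient occurs in $S$. Any set of at most $k-\ell'$ nodes lies in the zero set of a monic $f$ of degree $n$, and $S(f)\neq0$.
\end{itemize}

\begin{lemma}\label{lem:pigeon}
Let $\mathcal S$ be spread, and let $U\subseteq\FF$ have $m$ elements, one of which is $1$. Take more than $Q^{\ell'-1}$ functions in one coset of $\mathcal S$. For each such $S$ and each $u\in U$, fix a representation $y^{S,u}$ of $uS$. Then there are two of these functions, $S\ne S'$, and a vector $w$ with more than $k/2$ nonzero coordinates, such that
\[
y^{S,u}-y^{S',u}=uw\qquad\text{for all }u\in U .
\]
\end{lemma}

\begin{proof}
The vectors $y^{S,u}-uy^{S,1}$ lie in $\C^\perp$. Their list over $u\neq1$ takes at most $Q^{(m-1)r}=Q^{\ell'-1}$ values, so two functions $S\neq S'$ have the same list. Put $w=y^{S,1}-y^{S',1}$. It represents $S-S'$, so it has more than $k-\ell'\ge k/2$ nonzero coordinates.
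\end{proof}

For nonlinear schemes we need a substitute for Lemma~\ref{lem:crit}. We use Fourier analysis, as in the study of local leakage~\cite{BDIR}. Fix a nontrivial additive character $\psi$ of $\FF$. For a map $\chi:\FF\to\Sigma$, define
\[
M_\chi(y)=\sum_{\sigma\in\Sigma}\Big|\EE_{x\in\FF}\big[\mathbf 1_{\chi(x)=\sigma}\,\psi(yx)\big]\Big|\in[0,1].
\]
By Cauchy--Schwarz and Parseval, $\sum_{y\in\FF}M_\chi(y)^2\le|\Sigma|$.

\begin{lemma}\label{lem:fourier}
Let $d>2r$, let $(\chi_\alpha)$ be any scheme for $S$, and put $b=\sum_\alpha\ln|\Sigma_\alpha|$. For each $u\in\FF$, the function $uS$ has a representation $y$ with
\[
\sum_{\alpha\in\A}\big(1-M_{\chi_\alpha}(y_\alpha)\big)\le\frac{rb}{d-2r}.
\]
\end{lemma}

\begin{proof}
Extend the decoder arbitrarily to a map $G:\prod\Sigma_\alpha\to\FF$, and put $\Phi(c)=\psi\big(uG((\chi_\alpha(c_\alpha))_\alpha)\big)$ for $c\in\FF^\A$. Write $\Phi(c)=\sum_y\hat\Phi(y)\psi(y\cdot c)$. Splitting $\FF^\A$ according to the downloaded values gives
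\[
|\hat\Phi(y)|\le M(y):=\prod_\alpha M_{\chi_\alpha}(y_\alpha).
\]
Let $\mathcal R$ be the set of representations of $uS$, and fix $y^0\in\mathcal R$. On $\C$ we have $\Phi(c)\overline{\psi(y^0\cdot c)}=1$. Averaging over $\C$ yields $\sum_{y\in\mathcal R}\hat\Phi(y)=1$, so $\sum_{y\in\mathcal R}M(y)\ge1$.

Arrange $\A$ on a cycle, and let $I$ range over its $d$ arcs of $r$ nodes. Each node lies in $r$ arcs, and the coordinates in $I$ determine $y\in\mathcal R$. By H\"older's inequality,
\[
\sum_{y\in\mathcal R}M(y)^{2r/d}
\le\prod_I\Big(\sum_{y\in\mathcal R}\prod_{\alpha\in I}M_{\chi_\alpha}(y_\alpha)^2\Big)^{1/d}
\le\prod_I\prod_{\alpha\in I}|\Sigma_\alpha|^{1/d}=\exp(rb/d).
\]
If $y$ maximizes $M$ on $\mathcal R$, it follows that $1\le M(y)^{1-2r/d}\exp(rb/d)$. Take logarithms and use $1-x\le\ln(1/x)$.
\end{proof}

A set $U\subseteq\FF$ is \emph{dissociated} if no nontrivial combination of its elements with coefficients in $\{0,1,-1\}$ is zero. A dissociated set with $3^{|U|}<Q$ can be enlarged. So for $m\le\log_3Q$ there is one of size $m$ that contains $1$. The next lemma is a variant of Chang's lemma~\cite{Chang}, proved with the usual Riesz products.

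\begin{lemma}\label{lem:chang}
Let $U$ be dissociated of size $m$, and let $\chi:\FF\to\Sigma$ and $\chi':\FF\to\Sigma'$ be any maps. Suppose that $y_u-y'_u=u\omega$ for all $u\in U$, where $y_u,y_u'\in\FF$ and $\omega\in\FF^*$. Then
\[
m\ln\tfrac32\le\ln|\Sigma|+\ln|\Sigma'|+(\ln3)\sum_{u\in U}\big(2-M_\chi(y_u)-M_{\chi'}(y'_u)\big).
\]
\end{lemma}

\begin{proof}
Choose complex numbers $\phi_u(\sigma)$ of modulus $1$ so that $\xi_u(x)=\psi(y_ux)\phi_u(\chi(x))$ has mean $M_\chi(y_u)$. Define $\phi'_u$ and $\xi'_u$ in the same way, and put $R_u=\re(\xi_u\overline{\xi'_u})$. We have
\[
1-R_u=\tfrac12|\xi_u-\xi'_u|^2\le|1-\xi_u|^2+|1-\xi'_u|^2 ,
\]
and therefore $\EE(1-R_u)\le2\big(2-M_\chi(y_u)-M_{\chi'}(y'_u)\big)$.

For fixed $(\sigma,\sigma')$, the function
\[
x\mapsto\prod_{u\in U}\Big(1+\tfrac12\re\big(\psi(u\omega x)\,\phi_u(\sigma)\overline{\phi'_u(\sigma')}\big)\Big)
\]
is positive. It has mean $1$ because $U$ is dissociated. Summing over $(\sigma,\sigma')$ gives $\EE\prod_u(1+R_u/2)\le|\Sigma||\Sigma'|$. By Jensen's inequality, $\sum_u\EE\ln(1+R_u/2)\le\ln|\Sigma|+\ln|\Sigma'|$. Finally, concavity gives $\ln(1+R/2)\ge\ln\frac32-\frac{\ln3}2(1-R)$ for $-1\le R\le1$.
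\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We claim that in any coset of a spread space, at most $Q^{\ell'-1}$ functions violate (i), and at most $Q^{\ell'-1}$ violate (ii). Suppose that more do.

For (i), take $U\ni1$ to be independent over $\BB$. Apply Lemma~\ref{lem:pigeon} to the representations from Lemma~\ref{lem:crit}, and let $V_\alpha$ and $V'_\alpha$ be the subspaces for $S$ and $S'$. If $w_\alpha\neq0$, then $V_\alpha+V'_\alpha$ contains the $m$ independent elements $uw_\alpha$. So the two bandwidths sum to more than $mk/2$, a contradiction.

For (ii), take $U\ni1$ to be dissociated. Note that $d-2r=k-r\ge k/2\ge mr$. Apply Lemma~\ref{lem:pigeon} to the representations from Lemma~\ref{lem:fourier}, and let $b$ and $b'$ be the bandwidths for $S$ and $S'$ in natural units. Summing Lemma~\ref{lem:chang} over the nodes with $w_\alpha\ne0$ gives
\[
\frac{mk}2\ln\frac32<b+b'+(\ln3)\frac{mr(b+b')}{d-2r}\le(1+\ln3)(b+b').
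\]
So one of the two schemes downloads more than $mk\log_2(3/2)/(4+4\ln3)>mk/15$ bits, a contradiction.

A coset has $Q^{\ell'}$ members, so the top coefficients of $f$ supply the required functions for every $\A$. For weighted sums, fix $\kappa_{\ell'+1},\dots,\kappa_\ell$ and vary the other coefficients over $\FF^*$. Since $\ell'\le Q-1$, the fraction of exceptions is at most $Q^{\ell'-1}/(Q-1)^{\ell'}<3/Q$.
\end{proof}

\section{Numerical Results}

Table~\ref{tab} uses parameters from the two tables of~\cite{KKKLW}. As there, up to $Q-\ell$ nodes are available, and a scheme may contact fewer. Our values hold for every choice of $\B$ and of the coefficients, and they use $\BB=\GF(2)$.

\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|r|l|}
\hline
Field & $k$ & $\ell$ & Best in~\cite{KKKLW} & This paper & Parameters\\ \hline
$\GF(2^8)$ & $79$ & $2$ & $409$ & $246$ & Scheme~\ref{sch:trace}, $g=2$, $D=1$\\
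$\GF(2^8)$ & $79$ & $4$ & $535$ & $406$ & Scheme~\ref{sch:subspace}, $s=7$, $d=203$\\
$\GF(2^8)$ & $79$ & $5$ & $564$ & $404$ & Scheme~\ref{sch:subspace}, $s=7$, $d=202$\\
$\GF(2^{32})$ & $2^{30}$ & $4$ & $7.5\cdot2^{30}$ & $3.14\cdot2^{30}$ & Scheme~\ref{sch:trace}, $g=4$, $D=1$\\ \hline
\end{tabular}
\caption{Evaluation bandwidth in bits.}\label{tab}
\end{table}

The gains from Scheme~\ref{sch:general} and from condition (b) are asymptotic. For larger $\ell$ over these two fields, the earlier schemes can still be better.

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have found the asymptotically optimal threshold for linear schemes with one sub-symbol per node when $\log\ell=o(t/\log t)$. We have also found the order of the optimal bandwidth when $\ell$ is proportional to the field size and $r\le\ell/2$. The following problems remain:
\begin{enumerate}[(A)]
\item determining the optimal bandwidth for the values of $\ell$ between these two ranges, and in particular whether Corollary~\ref{cor:few} extends to $\ell\le Q^c$;
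\item reaching bandwidth $d(t-s)$ at the threshold $(1+o(1))q^s$ when $t-s$ does not divide $t$;
\item finding the leading constant in Corollary~\ref{cor:tight}, and an explicit function that attains the lower bound.
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

For subspaces $X,U$ of the algebra $\FF^C$ of functions on a finite set $C$, let $XU$ be the span of their pointwise products. We need Petridis's form of Pl\"unnecke's inequality~\cite{Pet}. Versions for subspaces are due to Lecouvey~\cite{Lec}, and we include the short proof. Iterating Pl\"unnecke's inequality a doubly logarithmic number of times is an idea from the theory of additive bases; see~\cite{LMP}.

\begin{lemma}\label{lem:petridis}
Let $X\neq0$ and $K=\dim(XU)/\dim X$. Suppose that $\dim(YU)\ge K\dim Y$ for every subspace $Y\subseteq X$. Then $\dim(XUZ)\le K\dim(XZ)$ for every subspace $Z$.
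\end{lemma}

\begin{proof}
Build $Z$ one basis vector at a time. Suppose $z$ is added to $Z_0$, and let $Y=\{x\in X:xz\in XZ_0\}$. Then $\dim(XZ_0)$ increases by exactly $\dim X-\dim Y$. Since $YUz\subseteq XUZ_0$, the dimension of $XUZ_0$ increases by at most $\dim(XU)-\dim(YU)\le K(\dim X-\dim Y)$.
\end{proof}

For an interval $I$ and a set $C\subseteq\B$, let $W_I(C)\subseteq\FF^C$ consist of the functions $\omega\mapsto z(\hat\omega)$, with $z$ as in Lemma~\ref{lem:interp}. Shifting $I$ by one applies the automorphism $x\mapsto x^{q^g}$ to every coordinate of this space. So its dimension depends only on $|I|$ and $C$. Denote this dimension by $\rho_i(C)$ when $|I|=iJ$, and put
\[
\delta_i=\min_{\emptyset\ne C\subseteq\B}\frac{\rho_i(C)}{|C|}.
\]
Thus $\delta_0=1/\ell$. We claim that
\begin{equation}\label{eq:density}
\delta_{i+1}^{\,\nu}\ge\delta_i^{\,\nu-1}.
\end{equation}

Let $C$ attain $\delta_{i+1}$, and put $V=W_{[0,iJ)}(C)$ and $U=W_{[iJ,(i+1)J)}(C)$. Then $\dim(VU)=\rho_{i+1}(C)$. Because $\nu D\ge q^g-1$, the space $U^\nu$ contains all powers $\xi^e$ with $e<q^{gJ}$, where $\xi(\omega)=\omega^{q^{giJ}}$. The function $\xi$ is injective and $q^{gJ}\ge\ell$, so $U^\nu=\FF^C$.

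Choose a nonzero subspace $X\subseteq V$ that minimizes $K=\dim(XU)/\dim X$. Then
\[
K\le\rho_{i+1}(C)/\rho_i(C)\le\delta_{i+1}/\delta_i .
\]
Let $C'$ be the set of points at which some element of $X$ is nonzero. Then $\dim(XU^\nu)=|C'|$. Applying Lemma~\ref{lem:petridis} with $Z=U,\dots,U^{\nu-1}$ gives $|C'|\le K^{\nu-1}\dim(XU)$.

On the other hand, $XU$ lies in the kernel of the restriction of $VU$ to $C\setminus C'$. By the choice of $C$,
\[
\dim(XU)\le\rho_{i+1}(C)-\rho_{i+1}(C\setminus C')\le\delta_{i+1}|C'| .
\]
Therefore $1\le K^{\nu-1}\delta_{i+1}$, which proves \eqref{eq:density}.

It follows that $\delta_H\ge\ell^{-(1-1/\nu)^H}$. Since $(1-1/\nu)^H\le\exp(-H/\nu)<1/\log_2\ell$, we get $\delta_H>1/2$.

Now split $I$ into two intervals $I_1$ and $I_2$ of length $HJ$. If $W_I(\B)\ne\FF^\B$, then some nonzero $c\in\FF^\B$ is orthogonal to $W_I(\B)$. Let $C$ be the support of $c$. The spaces $W_{I_1}(C)$ and $W_{I_2}(C)$ are orthogonal under the nondegenerate form $\sum_{\omega\in C}c_\omega v(\omega)v'(\omega)$. Hence $2\rho_H(C)\le|C|$, which contradicts $\delta_H>1/2$. \qed

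\end{document}
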